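\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\newcommand{\ve}{\varepsilon}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Y}{Y_{\hbar,\ve}(\widehat{\mathfrak{sl}}(n))}
\newcommand{\W}{\mathcal{W}^k(\gl(N),f)}
\newcommand{\U}{\mathcal{U}}
\allowdisplaybreaks

\begin{document}
\title{A short construction of the homomorphism from Guay's affine Yangian to non-rectangular $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ueda's theorem that Guay's affine Yangian maps to the universal enveloping algebra of a non-rectangular $W$-algebra of type $A$, compatibly with the Miura map. By moving the starting points of certain infinite sums, we reduce the commutativity of the degree one Cartan generators to the Sugawara construction for $\gl(2)$.
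\end{abstract}

\section{Introduction}

$W$-algebras are vertex algebras which originate in conformal field theory \cite{Z} and are obtained from affine Lie algebras by quantum Hamiltonian reduction (\cite{KRW}, \cite{KW}). Their operator product expansions are hard to write down, so it is useful to compare them with algebras given by generators and relations. In type $A$, one such algebra is Guay's affine Yangian $\Y$ (\cite{Gu2}, \cite{Gu1}).

Fix $k\in\mathbb{C}$ and a partition $N=q_1+\cdots+q_l$ with $q_1\geq\cdots\geq q_l$. Put
\begin{equation*}
n=q_l,\qquad\alpha_r=k+N-q_r,\qquad\gamma_r=\alpha_{r+1}+\cdots+\alpha_l.
\end{equation*}
Let $f\in\gl(N)$ be nilpotent of Jordan type $(1^{q_1-q_2},2^{q_2-q_3},\dots,l^{q_l})$. The Miura map $\mu$ of $\W$ induces a homomorphism $\widetilde{\mu}$ from the universal enveloping algebra $\U(\W)$ to the degreewise completion of $\bigotimes_{r=1}^lU(\widehat{\gl}(q_r))$.

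Finite $W$-algebras of type $A$ were related to Yangians by Brundan--Kleshchev \cite{BK} and by De Sole--Kac--Valeri \cite{DKV}. In the affine setting, Ueda \cite{U1} treated the rectangular case $q_1=\cdots=q_l$, and Kodera--Ueda \cite{KU} expressed his map through the coproduct and the evaluation map (see also \cite{GRZ}). After the case $l=2$ \cite{U2}, Ueda \cite{U3} introduced extended coproducts $\Delta^{a,b}$ and evaluation maps $\widetilde{\ev}^x$, recalled in Section~2, and obtained the following result.

\begin{Theorem}\label{main}
Suppose that $n\geq3$, $\hbar\neq0$ and $\ve/\hbar=-(k+N)$. There is an algebra homomorphism $\Phi\colon\Y\to\U(\W)$ such that
\begin{equation}\label{compat}
\widetilde{\mu}\circ\Phi=\Big(\bigotimes_{r=1}^l\widetilde{\ev}^{-\hbar\gamma_r}\Big)\circ(\Delta^{q_1,q_2}\otimes\id^{\otimes l-2})\circ\cdots\circ(\Delta^{q_{l-2},q_{l-1}}\otimes\id)\circ\Delta^{q_{l-1},q_l}\circ\Psi_1.
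\end{equation}
\end{Theorem}

The difficult relation is $[H_{i,1},H_{j,1}]=0$. In \cite{U3} it is checked for $\Delta^{a,b}$ by a long cancellation of cubic terms, which relies in turn on \cite{GNW} and \cite{U2}. Ueda's second proof \cite{U5}, which also covers non-monotone pyramids, composes the coproduct \cite{GNW}, the evaluation map (\cite{Gu1}, \cite{K}) and an edge contraction \cite{U4}. The computation then lies in the existence of these three homomorphisms.

Our proof assumes none of them, and it expands no cubic expression. The images of the $H_{i,1}$ are built from elements $D_1,\dots,D_n$, where $D_p$ contains a series $\sum_{s\geq\nu}J_{pu}(-s)J_{up}(s)$ in the currents for each $u\neq p$. We observe that $[D_i,D_j]$ does not change when the starting points $\nu$ attached to $u\neq i,j$ are moved together. The limit $\nu\to+\infty$ deletes the index $u$ and leaves a question about $\gl(2)$. The limit $\nu\to-\infty$ produces the correction term of the edge contraction. In a tensor product, the terms coupling the two factors through $u$ have opposite weights in the two limits, so they do not contribute.

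Apart from the basic identities of vertex algebras, we quote two facts: the description of $\W$ as the kernel of a derivation, and the injectivity of $\mu$. The injectivity of $\widetilde{\mu}$, used in both earlier proofs, is not needed. The formulas for $\Phi$ and for the elements $W^{(1)}_{pq}$, $W^{(2)}_{pq}$ are Ueda's. The new part is the argument of Section~4.

\section{Guay's affine Yangian}

Let $n\geq3$. For $0\leq i,j\leq n-1$, put $a_{ii}=2$, $a_{ij}=-1$ if $j\equiv i\pm1\pmod n$, and $a_{ij}=0$ otherwise. We write $\{x,y\}=xy+yx$, and we use the presentation of \cite{U3}.

\begin{Definition}
The algebra $\Y$ has generators $X^\pm_{i,r}$, $H_{i,r}$ $(0\leq i\leq n-1,\ r=0,1)$. With $\tilde{H}_{i,1}=H_{i,1}-\frac{\hbar}{2}H_{i,0}^2$, its relations are
\begin{gather}
[H_{i,r},H_{j,s}]=0,\label{Y1}\\
[X^+_{i,0},X^-_{j,0}]=\delta_{ij}H_{i,0},\quad[H_{i,0},X^\pm_{j,r}]=\pm a_{ij}X^\pm_{j,r},\quad(\ad X^\pm_{i,0})^{1-a_{ij}}X^\pm_{j,0}=0\ \ (i\neq j),\label{Y2}\\
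[X^+_{i,1},X^-_{j,0}]=\delta_{ij}H_{i,1}=[X^+_{i,0},X^-_{j,1}],\label{Y3}\\
[\tilde{H}_{i,1},X^\pm_{j,0}]=\pm a_{ij}(X^\pm_{j,1}+\eta_{ij}X^\pm_{j,0}),\label{Y4}\\
[X^\pm_{i,1},X^\pm_{j,0}]-[X^\pm_{i,0},X^\pm_{j,1}]=\pm a_{ij}\tfrac{\hbar}{2}\{X^\pm_{i,0},X^\pm_{j,0}\}+\eta_{ij}[X^\pm_{i,0},X^\pm_{j,0}],\label{Y5}
\end{gather}
where $\eta_{n-1,0}=-\eta_{0,n-1}=\ve+\frac{n}{2}\hbar$ and all other $\eta_{ij}$ are zero.
\end{Definition}

By \eqref{Y2}--\eqref{Y4}, the algebra is generated by all $X^\pm_{i,0}$ and the $X^+_{i,1}$ with $i\neq0$. Throughout the paper,
\begin{equation*}
\nu_{pu}=1\text{ if }u>p,\qquad\nu_{pu}=0\text{ if }u\leq p.
\end{equation*}

We now recall the maps in \eqref{compat} from \cite[Section~3]{U3}. The extended Yangian of size $a\geq n$ has additional generators $e_{uv}t^s$ $(1\leq u,v\leq a,\ s\in\mathbb{Z})$. The map $\Psi_1$ sends each generator of $\Y$ to the element of the same name, where $X^+_{0,0}=e_{n1}t$, $X^-_{0,0}=e_{1n}t^{-1}$, and $X^+_{i,0}=e_{i,i+1}$, $X^-_{i,0}=e_{i+1,i}$ for $i\neq0$. The map $\widetilde{\ev}^x$ fixes $e_{uv}t^s$. For $a\geq b\geq n$, the map $\Delta^{a,b}$ goes from size $b$ to the completed tensor product of sizes $a$ and $b$, and sends $e_{uv}t^s$ to $e_{uv}t^s\otimes1+1\otimes e_{uv}t^s$. For $i\neq0$,
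\begin{align}
\widetilde{\ev}^x(X^+_{i,1})&=\Big(x-\frac{i}{2}\hbar\Big)e_{i,i+1}+\hbar\sum_{u=1}^n\sum_{s\geq\nu_{iu}}e_{iu}t^{-s}e_{u,i+1}t^s,\label{ev}\\
\Delta^{a,b}(X^+_{i,1})&=(X^+_{i,1}+B^+_i)\otimes1+1\otimes X^+_{i,1}+A^+_i-F^+_i,\label{cop}
\end{align}
where
\begin{align*}
A^+_i&=\hbar\sum_{u=1}^n\Big(\sum_{s\geq\nu_{iu}}e_{iu}t^{-s}\otimes e_{u,i+1}t^s-\sum_{s<\nu_{iu}}e_{u,i+1}t^s\otimes e_{iu}t^{-s}\Big),\\
B^+_i&=\hbar\sum_{u=b+1}^a\Big(\sum_{s\geq1}e_{u,i+1}t^{-s}e_{iu}t^s+\sum_{s\geq0}e_{iu}t^{-s}e_{u,i+1}t^s\Big),\\
F^+_i&=\hbar\sum_{u=n+1}^b\sum_{s\in\mathbb{Z}}e_{u,i+1}t^s\otimes e_{iu}t^{-s}.
\end{align*}

\begin{Remark}
Repeated substitution in these formulas gives the value of the right hand side of \eqref{compat} on a generating set of $\Y$. We prove that $\widetilde{\mu}\circ\Phi$ takes these values. The relations of the extended Yangians therefore play no role. We neither use nor reprove the auxiliary statement of \cite{U3} that each $\Delta^{a,b}$ respects them. That the composite respects the relations of $\Y$ is a consequence of our proof.
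\end{Remark}

\section{Admissible pairs}

Our vertex algebras are graded by weight, $V=\bigoplus_{w\in\mathbb{Z}_{\geq0}}V_w$, with $V_0=\mathbb{C}|0\rangle$ and $\dim V_w<\infty$. We abbreviate $u_{(-1)}v$ to $uv$. The universal enveloping algebra $\U(V)$ of \cite{MNT} is topologically generated by elements $vt^s$, which act on $V$ by $v_{(s)}$, and it is functorial in $V$. Put $v(s)=vt^{s+\wt v-1}$, an element of degree $s$. The homogeneous components of $\U(V)$ are complete and Hausdorff, their multiplication is continuous, and $u(m-s)v(s)\to0$ as $s\to+\infty$. We have
\begin{gather}
[u(m),v(s)]=\sum_{r\geq0}\binom{m+\wt u-1}{r}(u_{(r)}v)(m+s),\qquad(\partial v)(0)=-(\wt v)\,v(0),\label{comm}\\
(xy)(0)=\sum_{s\geq1}x(-s)y(s)+\sum_{s\geq0}y(-s)x(s)\qquad(x,y\in V_1).\label{normal}
\end{gather}

\begin{Definition}
Let $d\geq3$, $K,\alpha\in\mathbb{C}$ and $\beta=K-\alpha$. An \emph{admissible pair} in $V$ of size $d$, level $K$ and parameter $\alpha$ consists of elements $J_{pq}\in V_1$ and $W_{pq}\in V_2$ $(1\leq p,q\leq d)$ such that, for some $z\in\mathbb{C}$ and $Z\in V_1$,
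\begin{gather}
J_{ab}(0)A_{pq}=\delta_{bp}A_{aq}-\delta_{aq}A_{pb},\quad Z(0)A_{pq}=0\qquad(A=J,W),\label{P1}\\
J_{ab}(1)J_{pq}=(K\delta_{aq}\delta_{bp}+z\delta_{ab}\delta_{pq})|0\rangle,\label{P2}\\
J_{ab}(1)W_{pq}=\delta_{aq}(\beta J_{pb}+\delta_{bp}Z)\qquad(a\neq b).\label{P3}
\end{gather}
\end{Definition}

Thus the $J_{pq}(s)$ satisfy the relations of $\widehat{\gl}(d)$. Nothing is assumed about the products of two $W$'s.

Let $a\neq b$. The vector $J_{ab}(2)W_{pq}\in V_0$ is killed by all $J_{cc}(0)$, so it vanishes unless $(p,q)=(b,a)$. Writing $J_{ab}(2)=[J_{ac}(1),J_{cb}(1)]$ with $c\neq a,b$, we find $J_{ab}(2)W_{ba}=-\beta K|0\rangle$. Hence, for $a\neq b$,
\begin{align}
[J_{ab}(m),W_{pq}(s)]&=(\delta_{bp}W_{aq}-\delta_{aq}W_{pb})(m+s)+m\delta_{aq}(\beta J_{pb}+\delta_{bp}Z)(m+s)\nonumber\\
&\quad-\tbinom{m}{2}\beta K\delta_{aq}\delta_{bp}\delta_{m+s,0}.\label{JW}
\end{align}

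\begin{Lemma}\label{constructions}
The following are admissible pairs.
\begin{enumerate}
\item The \emph{basic pair} $J_{pq}=e_{pq}$, $W_{pq}=0$ in the universal affine vertex algebra of $\gl(d)$ for the form $\alpha\tr(xy)+\tr(x)\tr(y)$. Its level and its parameter are $\alpha$.
\item The \emph{contraction} $(J_{pq},\,W_{pq}-J_{dq}J_{pd})_{p,q<d}$ of a pair of size $d\geq4$. It has size $d-1$, level $K$ and parameter $\alpha+1$.
\item The \emph{product} of two pairs $(J',W')$ in $V'$ and $(J'',W'')$ in $V''$ with the same size $d$ and the same parameter $\alpha$, defined in $V'\otimes V''$ by
\begin{equation*}
J_{pq}=J'_{pq}+J''_{pq},\qquad W_{pq}=W'_{pq}+W''_{pq}+\sum_{u=1}^dJ'_{uq}J''_{pu}-K''\partial J'_{pq}.
\end{equation*}
It has level $K'+K''$ and parameter $\alpha$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For $(z,Z)$ take $(1,0)$, $(z,Z+J_{dd})$ and $(z'+z'',Z'+Z'')$ respectively. Only \eqref{P3} in the last two cases needs a check. It follows from the identities, valid for $a\neq b$,
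\begin{align*}
J_{ab}(1)(J_{dq}J_{pd})&=-\delta_{aq}J_{db}(0)J_{pd}=\delta_{aq}(J_{pb}-\delta_{bp}J_{dd})\qquad(a,b,p,q<d),\\
J_{ab}(1)\Big(\sum_uJ'_{uq}J''_{pu}-K''\partial J'_{pq}\Big)&=K'\delta_{aq}J''_{pb}+K''\delta_{bp}J'_{aq}-K''(\delta_{bp}J'_{aq}-\delta_{aq}J'_{pb})\\
&=\delta_{aq}(K''J'_{pb}+K'J''_{pb}).\qedhere
\end{align*}
\end{proof}

The product is modelled on the multiplication of Miura operators (\cite{AM}, \cite{KU}). The contraction is the term $B^+_i$ of \cite{U3}, which also underlies \cite{U4}.

Given an admissible pair, a set $I\subset\{1,\dots,d\}$ and $\nu\in\mathbb{Z}$, we put
\begin{gather*}
w_p=\tfrac12J_{pp}J_{pp}-W_{pp},\qquad L_I=\tfrac12\sum_{p,q\in I}J_{pq}J_{qp}-\sum_{p\in I}W_{pp},\\
S^\nu_{pu}=\sum_{s\geq\nu}J_{pu}(-s)J_{up}(s),\qquad D^I_p=w_p(0)+\sum_{u\in I\setminus\{p\}}S^{\nu_{pu}}_{pu}\quad(p\in I).
\end{gather*}
We write $D_p$ for $D^I_p$ when $I=\{1,\dots,d\}$. The elements $w_p(0)$, $L_I(0)$ and $S^\nu_{pu}$ commute with $Z(0)$ and with every $J_{aa}(0)$. By \eqref{normal},
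\begin{equation}\label{sumD}
\sum_{p\in I}D^I_p=L_I(0)-\frac12\sum_{p,q\in I,\ p<q}(J_{pp}(0)-J_{qq}(0)).
\end{equation}

\begin{Lemma}\label{two}
\textup{(1)} For distinct $a,b\in I$, we have $[L_I(0),J_{ab}(m)]=-(\alpha+|I|)\,mJ_{ab}(m)$. For a basic pair, this also holds when $a=b$.

\textup{(2)} Let $D=w_p(0)+\sum_{u\in U}S^{\nu_u}_{pu}$, where $p\notin U$ and the $\nu_u$ are arbitrary integers. For distinct $a,b\in U$,
\begin{equation*}
[D,J_{ab}(m)]=\Big(\sum_{s\geq\nu_a}-\sum_{s\geq\nu_b+m}\Big)J_{pb}(m-s)J_{ap}(s).
\end{equation*}
In particular, $D$ commutes with $J_{ab}(\nu_a-\nu_b)$.
\end{Lemma}
\begin{proof}
(1) This is the Sugawara computation. For all $a,b\in I$, we have $J_{ab}(0)L_I=0$ and
\begin{equation*}
J_{ab}(1)\,\tfrac12\sum_{p,q\in I}J_{pq}J_{qp}=(K+|I|)J_{ab}+(z-1)\delta_{ab}\sum_{p\in I}J_{pp}.
\end{equation*}
So $J_{ab}(1)L_I=(\alpha+|I|)J_{ab}$ in the stated cases. Now apply \eqref{comm} to $[J_{ab}(m),L_I(0)]$. The term with $r=2$ is a multiple of $\binom{m}{2}\delta_{m,0}=0$.

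(2) By \eqref{JW}, $w_p(0)$ commutes with $J_{ab}(m)$. The only other contributions come from $[J_{pa}(-s),J_{ab}(m)]=J_{pb}(m-s)$ and $[J_{bp}(s),J_{ab}(m)]=-J_{ap}(s+m)$.
\end{proof}

\section{Flat pairs and the affine Yangian}

Fix an admissible pair and indices $i<j$. Put $L=L_{\{i,j\}}$ and
\begin{equation*}
R_i=D^{\{i,j\}}_i=w_i(0)+S^1_{ij},\qquad R_j=D^{\{i,j\}}_j=w_j(0)+S^0_{ji},\qquad\Theta_{ij}=[R_i,R_j].
\end{equation*}
By Lemma~\ref{two}(1), $L(0)$ commutes with $S^1_{ij}$ and $S^0_{ji}$. Since $\Theta_{ij}=[R_i+R_j,R_j]=-[R_i+R_j,R_i]$, formula \eqref{sumD} gives
\begin{equation}\label{local}
\Theta_{ij}=[L(0),w_j(0)]=-[L(0),w_i(0)].
\end{equation}

\begin{Definition}
An admissible pair is \emph{flat} in $V$ if $\Theta_{ij}=0$ in $\U(V)$ for all $i<j$.
\end{Definition}

The next lemma is the key step.

\begin{Lemma}\label{slide}
For every admissible pair, $[D_i,D_j]=\Theta_{ij}$. Moreover, for every set $U$ of indices different from $i$ and $j$,
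\begin{equation}\label{minus}
\Theta_{ij}=\Big[R_i+\sum_{u\in U}(J_{ui}J_{iu})(0),\ R_j+\sum_{u\in U}(J_{uj}J_{ju})(0)\Big].
\end{equation}
\end{Lemma}
\begin{proof}
For integers $a_u,b_u$ with $a_u-b_u\in\{0,1\}$, put
\begin{equation*}
A=R_i+\sum_{u\in U}S^{a_u}_{iu},\qquad B=R_j+\sum_{u\in U}S^{b_u}_{ju}.
\end{equation*}
By Lemma~\ref{two}(2), $A$ commutes with $J_{ju}(1-a_u)$ and $J_{uj}(a_u-1)$, hence with their product $S^{a_u-1}_{ju}-S^{a_u}_{ju}$. In the same way, $B$ commutes with $J_{iu}(-b_u)J_{ui}(b_u)=S^{b_u}_{iu}-S^{b_u+1}_{iu}$. Therefore $[A,B]$ is unchanged when one pair $(a_u,b_u)$ takes a step along the staircase
\begin{equation*}
\cdots\to(c,c-1)\to(c,c)\to(c+1,c)\to\cdots.
\end{equation*}
So $[A,B]$ does not depend on the choice of the $a_u$ and $b_u$.

Letting $a_u=b_u\to+\infty$, we obtain $[A,B]=\Theta_{ij}$. The choice $(a_u,b_u)=(\nu_{iu},\nu_{ju})$ is allowed because $i<j$. Taking it for all $u\neq i,j$, we obtain $[D_i,D_j]=\Theta_{ij}$.

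Finally, take $a_u=b_u=-M<0$. For $p=i,j$, the series $S^{-M}_{pu}$ differs from
\begin{equation*}
\sum_{s=1}^MJ_{up}(-s)J_{pu}(s)+\sum_{s\geq0}J_{pu}(-s)J_{up}(s)
\end{equation*}
by a linear combination of $1$, $J_{pp}(0)$ and $J_{uu}(0)$, which does not affect $[A,B]$. By \eqref{normal}, the displayed expression tends to $(J_{up}J_{pu})(0)$ as $M\to\infty$. This proves \eqref{minus}.
\end{proof}

\begin{Theorem}\label{flat}
Basic pairs are flat. Contractions and products of flat pairs are flat.
\end{Theorem}
\begin{proof}
For a basic pair, $w_j(0)$ is a series in the products $J_{jj}(-s)J_{jj}(s)$. These commute with $L(0)$ by Lemma~\ref{two}(1), so $\Theta_{ij}=0$ by \eqref{local}.

A contraction replaces $w_p$ by $w_p+J_{dp}J_{pd}$. By \eqref{minus} with $U=\{d\}$, it does not change $\Theta_{ij}$.

For a product, we have
\begin{equation}\label{wprod}
w_p=w'_p+w''_p+K''\partial J'_{pp}-\sum_{u\neq p}J'_{up}J''_{pu}.
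\end{equation}
Let $U$ consist of all $u\neq i,j$, and call an eigenvalue of $\ad\sum_{u\in U}J''_{uu}(0)$ a \emph{charge}. For $p=i,j$, define $R^\circ_p$ by the first of the following equalities. The second is then immediate.
\begin{align*}
R_p&=R^\circ_p-\sum_{u\in U}(J'_{up}J''_{pu})(0),\\
R_p+\sum_{u\in U}(J_{up}J_{pu})(0)&=R^\circ_p+\sum_{u\in U}(J'_{up}J'_{pu}+J''_{up}J''_{pu}+J''_{up}J'_{pu})(0).
\end{align*}
By \eqref{wprod}, $R^\circ_p$ has charge $0$. The other terms on the right have charge $-1$ in the first line, and charge $0$ or $1$ in the second. By the first line, $\Theta_{ij}$ is $[R^\circ_i,R^\circ_j]$ plus components of charges $-1$ and $-2$. By the second line and \eqref{minus}, $\Theta_{ij}$ has no component of negative charge. Hence
\begin{equation*}
\Theta_{ij}=[R^\circ_i,R^\circ_j]=[R^\circ_i+R^\circ_j,R^\circ_j].
\end{equation*}
In $R^\circ_i+R^\circ_j$, the mixed terms of $S^1_{ij}+S^0_{ji}=(J_{ij}J_{ji})(0)$ cancel those remaining from \eqref{wprod}. Thus
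\begin{equation*}
R^\circ_i+R^\circ_j=L'(0)+L''(0)-\tfrac12(J_{ii}-J_{jj})(0)-K''(J'_{ii}+J'_{jj})(0).
\end{equation*}
On the other hand, $R^\circ_j$ is $w'_j(0)+w''_j(0)-K''J'_{jj}(0)$ plus a series in the products $x(-s)y(s)$ with $x\in\{J'_{ji},J''_{ji}\}$ and $y\in\{J'_{ij},J''_{ij}\}$. The two pairs have the same parameter, so these products commute with $R^\circ_i+R^\circ_j$ by Lemma~\ref{two}(1). So does $J'_{jj}(0)$. By \eqref{local}, we are left with
\begin{equation*}
\Theta_{ij}=[L'(0),w'_j(0)]+[L''(0),w''_j(0)]=\Theta'_{ij}+\Theta''_{ij}=0.\qedhere
\end{equation*}
\end{proof}

\begin{Lemma}\label{descent}
A pair which is flat in $V$ is flat in every graded vertex subalgebra $V'\subset V$ containing all $J_{pq}$ and $W_{pq}$.
\end{Lemma}
\begin{proof}
By \eqref{P3}, $Z\in V'$, so the pair is admissible in $V'$. Put $v=\frac12(w_j-w_i)$ and $\theta=L_{(0)}v-\frac12\partial(L_{(1)}v)\in V'_3$. By \eqref{local} and \eqref{comm}, $\Theta_{ij}=\theta(0)$ both in $\U(V')$ and in $\U(V)$. We show that $\theta=0$.

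By flatness, $\theta_{(2)}$ acts on $V$ as zero. So do $\theta_{(1)}$ and $\theta_{(0)}$, because $[\partial,\theta_{(r)}]=-r\theta_{(r-1)}$. For $x\in V_1$, skew-symmetry now gives $x_{(0)}\theta=\frac16\partial^3(\theta_{(3)}x)\in\partial^3V_0=0$. Hence $\theta$ is fixed by the automorphism $\exp(J_{ij}(0))\exp(-J_{ji}(0))\exp(J_{ij}(0))$ of $V$. By \eqref{P1}, this automorphism fixes $L$ and exchanges $w_i$ with $w_j$, so it sends $\theta$ to $-\theta$.
\end{proof}

Now take a pair of size $n$. To each $0\leq i\leq n-1$ we attach the triple
\begin{equation*}
(p,q,m)=(i,i+1,0)\text{ if }i\neq0,\qquad(p,q,m)=(n,1,1)\text{ if }i=0,
\end{equation*}
and the elements
\begin{align*}
x^+_i&=J_{pq}(m),\qquad x^-_i=J_{qp}(-m),\qquad h_i=J_{pp}(0)-J_{qq}(0)+mK,\\
y^+_i&=-W_{pq}(m)+\sum_{u=1}^n\sum_{s\geq\nu_{pu}}J_{pu}(-s)J_{uq}(s+m)+\Big(mK-\frac{i}{2}\Big)x^+_i,\\
y^-_i&=-W_{qp}(-m)+\sum_{u=1}^n\sum_{s\geq\nu_{pu}}J_{qu}(-s-m)J_{up}(s)+\Big(m\alpha-\frac{i}{2}\Big)x^-_i,\\
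T_i&=D_p-D_q-\frac{i}{2}h_i+m\Big(\alpha J_{nn}(0)-Z(0)+\frac{K^2}{2}-\beta K\Big).
\end{align*}

\begin{Theorem}\label{hom}
Take a flat pair in $V$ of size $n$ and parameter $\alpha$, and let $\ve=-(\alpha+n)\hbar$. Then
\begin{equation*}
X^\pm_{i,0}\mapsto x^\pm_i,\qquad H_{i,0}\mapsto h_i,\qquad X^\pm_{i,1}\mapsto\hbar y^\pm_i,\qquad\tilde{H}_{i,1}\mapsto\hbar T_i
\end{equation*}
defines an algebra homomorphism $\Y\to\U(V)$.
\end{Theorem}
\begin{proof}
By Lemma~\ref{slide}, the $D_p$ commute with each other. This gives \eqref{Y1}. The relations \eqref{Y2} are immediate from \eqref{P1} and \eqref{P2}. The relations \eqref{Y3}--\eqref{Y5} involve only commutators with a single current mode, and they hold for every admissible pair. They are verified in Appendix~A.
\end{proof}

\section{$W$-algebras of type $A$}

Divide $N\times N$ matrices into blocks of sizes $q_1,\dots,q_l$. Let $e^{a,b}_{uv}$ $(u\leq q_a,\ v\leq q_b)$ be the matrix units of the block $(a,b)$. A symbol whose indices are out of range is zero. We take $f=\sum_{a,u}e^{a+1,a}_{uu}$ and the form $k\tr(xy)+\tr(x)\tr(y)$ on $\gl(N)$. The subalgebra $\mathfrak{b}$ spanned by the $e^{a,b}_{uv}$ with $a\geq b$ carries the shifted form
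\begin{equation*}
\kappa(x,y)=\sum_{r=1}^l\kappa_r(x_r,y_r),\qquad\kappa_r(x,y)=\alpha_r\tr(xy)+\tr(x)\tr(y),
\end{equation*}
where $x_r$ is the $r$-th diagonal block of $x$. Let $\mathfrak{a}$ be the semidirect sum of $\mathfrak{b}$ and an odd abelian ideal with basis $\psi^{a,b}_{uv}$ $(a>b)$, on which $\mathfrak{b}$ acts as it does on the $e^{a,b}_{uv}$. We extend $\kappa$ to $\mathfrak{a}$ by zero, and we grade the universal affine vertex algebra $V^\kappa(\mathfrak{b})$ by $\wt e^{a,b}_{uv}=a-b+1$.

We use two standard facts. First, by \cite{KRW} and \cite{KW}, $\W$ is the kernel of the derivation $d_0\colon V^\kappa(\mathfrak{b})\to V^\kappa(\mathfrak{a})$ which commutes with $\partial$ and is given on the basis of $\mathfrak{b}$ by
\begin{equation}\label{d0}
d_0e^{a,b}_{pq}=\sum_{a>c\geq b}\sum_ue^{c,b}_{uq}\psi^{a,c}_{pu}-\sum_{a\geq c>b}\sum_u\psi^{c,b}_{uq}e^{a,c}_{pu}+\alpha_a\partial\psi^{a,b}_{pq}+\psi^{a+1,b}_{pq}-\psi^{a,b-1}_{pq}.
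\end{equation}
This is the definition adopted in \cite{U3}. Second, the Miura map
\begin{equation*}
\mu\colon\W\to\bigotimes_{r=1}^lV^{\kappa_r}(\gl(q_r)),
\end{equation*}
induced by the projection to the diagonal blocks, is injective for every $k$ (\cite{A}, \cite[Lemma~5.3]{Ge}, \cite[Theorem~2.1]{N}). It clearly preserves weights. We abbreviate $e^a=e^{a,a}$ and $\psi^a=\psi^{a+1,a}$.

\begin{Lemma}\label{generators}
For $p,q\leq n$, the following elements of \cite{U3} lie in $\W$:
\begin{align*}
W^{(1)}_{pq}&=\sum_ae^a_{pq},\\
W^{(2)}_{pq}&=\sum_ae^{a+1,a}_{pq}-\sum_a\gamma_a\partial e^a_{pq}+\sum_{u\leq n}\sum_{a<b}e^a_{uq}e^b_{pu}-\sum_{u>n}\sum_{a\geq b}e^a_{uq}e^b_{pu}.
\end{align*}
\end{Lemma}
\begin{proof}
For $u,v\leq q_a$, we have $d_0e^a_{uv}=\psi^a_{uv}-\psi^{a-1}_{uv}$. So sums over consecutive blocks telescope, and $d_0W^{(1)}_{pq}=0$. Apply \eqref{d0} to the first two sums of $W^{(2)}_{pq}$. The terms $\psi^{a+2,a}_{pq}$ telescope, and the terms $\partial\psi^a_{pq}$ cancel because $\gamma_a-\gamma_{a+1}=\alpha_{a+1}$. What remains is $\sum_uG_u$, where
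\begin{equation*}
G_u=\sum_ae^a_{uq}\psi^a_{pu}-\sum_b\psi^{b-1}_{uq}e^b_{pu}.
\end{equation*}
If $u\leq n$, then $d_0\sum_{a:\,a<b}e^a_{uq}=\psi^{b-1}_{uq}$ and $d_0\sum_{b:\,b>a}e^b_{pu}=-\psi^a_{pu}$. If $u>n$, then $d_0\sum_{a:\,a\geq b}e^a_{uq}=-\psi^{b-1}_{uq}$ and, for $u\leq q_a$, $d_0\sum_{b:\,b\leq a}e^b_{pu}=\psi^a_{pu}$. In both cases, the quadratic terms of $W^{(2)}_{pq}$ with index $u$ contribute $-G_u$.
\end{proof}

\section{The homomorphism to a non-rectangular $W$-algebra}

Let $E_r$ be the basic pair of size $q_r$ and parameter $\alpha_r$. Put $P_1=E_1$. For $r\geq2$, contract $P_{r-1}$ exactly $q_{r-1}-q_r$ times, and let $P_r$ be the product of the result with $E_r$. This makes sense because $\alpha_{r-1}+q_{r-1}-q_r=\alpha_r$. The pair $P_r$ has size $q_r$ and parameter $\alpha_r$.

\begin{proof}[Proof of Theorem~\ref{main}]
By induction on $r$, the pair $P_r$ is given by
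\begin{equation*}
J_{pq}=\sum_{a\leq r}e^a_{pq},\qquad W_{pq}=-\sum_{a<b\leq r}\alpha_b\partial e^a_{pq}+\sum_{u\leq q_r}\sum_{a<b\leq r}e^a_{uq}e^b_{pu}-\sum_{u>q_r}\sum_{b\leq a\leq r}e^a_{uq}e^b_{pu}.
\end{equation*}
Indeed, contracting the index $u$ turns $\sum_{a<b}$ into $\sum_{a<b}-\sum_{a,b}=-\sum_{b\leq a}$, and the product with $E_r$ adds the terms with $b=r$. Hence $P_l=(\mu(W^{(1)}),\mu(W^{(2)}))$.

This pair is flat by Theorem~\ref{flat}. By Lemmas~\ref{generators} and~\ref{descent}, it is flat in the image of $\mu$. Since $\mu$ is injective, $(W^{(1)},W^{(2)})$ is a flat pair in $\W$ of size $n$ and parameter $\alpha_l$. As $\alpha_l+n=k+N=-\ve/\hbar$, Theorem~\ref{hom} gives the homomorphism $\Phi$.

It remains to prove \eqref{compat}. For a pair $P=(J,W)$ of size at least $n$ and $x\in\mathbb{C}$, let $\rho^x_P$ be the substitution given by $e_{uv}t^s\mapsto J_{uv}(s)$ and, for $i\neq0$,
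\begin{equation*}
X^+_{i,1}\mapsto-\hbar W_{i,i+1}(0)+\Big(x-\frac{i}{2}\hbar\Big)J_{i,i+1}(0)+\hbar\sum_{u=1}^n\sum_{s\geq\nu_{iu}}J_{iu}(-s)J_{u,i+1}(s).
\end{equation*}
Then $\rho^x_{E_r}=\widetilde{\ev}^x$ by \eqref{ev}, and $\rho^0_{P_l}\circ\Psi_1=\widetilde{\mu}\circ\Phi$ on the generators $X^\pm_{i,0}$ and $X^+_{i,1}$ $(i\neq0)$. We claim that
\begin{equation}\label{step}
\rho^x_{P_r}=(\rho^{x-\hbar\alpha_r}_{P_{r-1}}\otimes\rho^x_{E_r})\circ\Delta^{q_{r-1},q_r}.
\end{equation}
This is clear on $e_{uv}t^s$. To expand $\rho^x_{P_r}(X^+_{i,1})$, write $J'$ and $J''$ for the currents of $P_{r-1}$ and $E_r$. The contractions contribute $\hbar\sum_{q_r<u\leq q_{r-1}}(J'_{u,i+1}J'_{iu})(0)$, which is the image of $B^+_i\otimes1$ by \eqref{normal}. The term $-\alpha_r\partial J'_{i,i+1}$ of the product contributes $-\hbar\alpha_rJ'_{i,i+1}(0)$, which is the shift of $x$. The terms containing both $J'$ and $J''$ are
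\begin{equation*}
\hbar\sum_{u=1}^n\sum_{s\geq\nu_{iu}}\big(J'_{iu}(-s)J''_{u,i+1}(s)+J'_{u,i+1}(s)J''_{iu}(-s)\big)-\hbar\sum_{u=1}^{q_r}\sum_{s\in\mathbb{Z}}J'_{u,i+1}(s)J''_{iu}(-s),
\end{equation*}
which is the image of $A^+_i-F^+_i$. The remaining terms come from $X^+_{i,1}\otimes1+1\otimes X^+_{i,1}$. By \eqref{cop}, this proves \eqref{step}. Since $\gamma_l=0$ and $\gamma_{r-1}=\gamma_r+\alpha_r$, applying \eqref{step} with $x=-\hbar\gamma_r$ for $r=l,\dots,2$ gives \eqref{compat}.
\end{proof}

\begin{Remark}
The images of all the generators are those of Theorem~\ref{hom}, with
\begin{equation*}
J=W^{(1)},\quad W=W^{(2)},\quad K=\sum_{r=1}^l\alpha_r,\quad\alpha=\alpha_l,\quad Z=\sum_{u>n}\sum_ae^a_{uu}.
\end{equation*}
On $X^\pm_{i,0}$ and $X^+_{i,1}$, which determine $\Phi$, they are the formulas of \cite[Section~6]{U3}. The other formulas agree up to misprints there: a few indices, the sign of $W^{(1)}_{i,i}W^{(1)}_{i+1,i+1}$ in $\Phi(H_{i,1})$, and the sign of the multiple of $\Phi(X^-_{0,0})$ in $\Phi(X^-_{0,1})$. Our evaluation parameters $-\hbar\gamma_r$ are the ones used in that section.
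\end{Remark}

\appendix
\section{The proof of the relations \eqref{Y3}--\eqref{Y5}}

Take any admissible pair of size $n$, and let $\ve=-(\alpha+n)\hbar$. Let $(p,q,m)$ be the triple attached to $i$. Then
\begin{equation}\label{nu}
\nu_{pq}=1-m,\qquad\nu_{qu}=\nu_{pu}+m\ \ (u\neq q),\qquad\nu_{up}=\nu_{uq}+m\ \ (u\neq p,q).
\end{equation}

\begin{Lemma}
Let $j\equiv i+1\pmod n$. We have
\begin{align}
[D_u,x^\pm_i]&=0\qquad(u\neq p,q),\label{a}\\
[D_p,x^\pm_i]&=\pm\big(y^\pm_i+(\tfrac{i-1}{2}-m\alpha)x^\pm_i\big),\label{b}\\
[D_q,x^\pm_i]&=\mp\big(y^\pm_i+\tfrac{i+1}{2}x^\pm_i\big),\label{c}\\
[D_q,[x^\pm_i,x^\pm_j]]&=\tfrac12\{x^\pm_i,x^\pm_j\}\mp\tfrac12[x^\pm_i,x^\pm_j],\label{d}\\
[y^+_i,x^-_i]&=T_i+\tfrac12h_i^2,\label{e}\\
[y^\pm_i,x^\pm_i]&=\pm(x^\pm_i)^2.\label{f}
\end{align}
\end{Lemma}
\begin{proof}
Lemma~\ref{two}(2) and \eqref{nu} give \eqref{a}. Let $(q,r,m')$ be the triple attached to $j$. Then $[x^+_i,x^+_j]=J_{pr}(m+m')$ and $[x^-_i,x^-_j]=-J_{rp}(-m-m')$. Since $\nu_{qp}=m$ and $\nu_{qr}=1-m'$, the same lemma shows that $\ad D_q$ sends these elements to $x^+_jx^+_i$ and $x^-_ix^-_j$. This is \eqref{d}.

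For \eqref{b}, formula \eqref{JW} gives $[-W_{pp}(0),x^+_i]=-W_{pq}(m)+m\beta x^+_i$ and $[-W_{pp}(0),x^-_i]=W_{qp}(-m)$. We add to these the commutators
\begin{align*}
[\tfrac12(J_{pp}J_{pp})(0),x^+_i]&=\sum_{s\geq0}J_{pp}(-s)J_{pq}(s+m)+\sum_{s\geq1}J_{pq}(m-s)J_{pp}(s)-\tfrac12x^+_i,\\
[S^{\nu_{pu}}_{pu},x^+_i]&=\sum_{s\geq\nu_{pu}}J_{pu}(-s)J_{uq}(s+m)-\delta_{uq}\sum_{s\geq1}J_{pq}(m-s)J_{pp}(s),\\
[\tfrac12(J_{pp}J_{pp})(0),x^-_i]&=-\sum_{s\geq0}J_{qp}(-s-m)J_{pp}(s)-\sum_{s\geq1}J_{pp}(-s)J_{qp}(s-m)+\tfrac12x^-_i,\\
[S^{\nu_{pu}}_{pu},x^-_i]&=-\sum_{s\geq\nu_{pu}}J_{qu}(-s-m)J_{up}(s)+\delta_{uq}\sum_{s\geq1}J_{pp}(-s)J_{qp}(s-m),
\end{align*}
where $u\neq p$. The second sums on the right cancel, and \eqref{b} follows. By \eqref{sumD} and Lemma~\ref{two}(1),
\begin{equation*}
[D_1+\cdots+D_n,x^\pm_i]=\mp\big(m(\alpha+n)+1-mn\big)x^\pm_i=\mp(1+m\alpha)x^\pm_i.
\end{equation*}
Subtracting \eqref{a} and \eqref{b}, we obtain \eqref{c}.

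For \eqref{e}, formula \eqref{JW} gives
\begin{equation*}
[-W_{pq}(m),x^-_i]=W_{qq}(0)-W_{pp}(0)-m(\beta J_{pp}(0)+Z(0)+\beta K).
\end{equation*}
The commutator of the double sum in $y^+_i$ with $x^-_i$ is
\begin{equation*}
\sum_{u=1}^nS^{\nu_{pu}}_{pu}-\sum_{u=1}^nS^{\nu_{pu}+m}_{qu}+\Big(\sum_{s\geq1}-\sum_{s\geq0}\Big)J_{pp}(-s)J_{qq}(s)+mKJ_{pp}(0).
\end{equation*}
By \eqref{nu}, the first two sums equal $D_p+W_{pp}(0)+\frac12J_{pp}(0)^2$ and $D_q+W_{qq}(0)-\frac12J_{qq}(0)^2$. Hence
\begin{equation*}
[y^+_i,x^-_i]=D_p-D_q+\tfrac12(h_i-mK)^2+m(\alpha J_{pp}(0)-Z(0)-\beta K)+(mK-\tfrac{i}{2})h_i,
\end{equation*}
which is \eqref{e}. In \eqref{f}, only the terms $u=p,q$ of the double sums contribute. They give
\begin{equation*}
\Big(\sum_{s\geq0}-\sum_{s\geq1}\Big)J_{pq}(m-s)J_{pq}(m+s)\quad\text{and}\quad\Big(\sum_{s\geq1}-\sum_{s\geq0}\Big)J_{qp}(-m-s)J_{qp}(s-m),
\end{equation*}
that is, $(x^+_i)^2$ and $-(x^-_i)^2$.
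\end{proof}

We now deduce the relations. Suppose first that $i=j$. Applying $\ad D_p$ to $[x^+_i,x^-_i]=h_i$ gives $[y^+_i,x^-_i]=[x^+_i,y^-_i]$, so \eqref{Y3} follows from \eqref{e}. The relation \eqref{Y4} follows from \eqref{b} and \eqref{c}, and \eqref{Y5} follows from \eqref{f}.

Suppose next that $i\neq j$. Since $n\geq3$, one of $D_p$, $D_q$ commutes with $x^+_j$ and $x^-_j$ by \eqref{a}. Taking its commutator with $[x^\pm_i,x^\mp_j]=0$ gives $[y^\pm_i,x^\mp_j]=0$, which is \eqref{Y3}. If $a_{ij}=0$, the same argument applied to $[x^\pm_i,x^\pm_j]=0$ gives \eqref{Y5}, and \eqref{a} gives \eqref{Y4}.

Finally, let $j\equiv i+1\pmod n$ and $\eta=\frac{j-i-1}{2}-\delta_{j,0}\alpha$. Then $\hbar\eta=\eta_{ij}=-\eta_{ji}$. From \eqref{a}--\eqref{c}, we obtain
\begin{equation*}
[T_i,x^\pm_j]=\mp(y^\pm_j+\eta x^\pm_j),\qquad[T_j,x^\pm_i]=\mp(y^\pm_i-\eta x^\pm_i),
\end{equation*}
which is \eqref{Y4} for $(i,j)$ and $(j,i)$. Expanding the left hand side of \eqref{d} by the Leibniz rule, with \eqref{c} for $i$ and \eqref{b} for $j$, we obtain
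\begin{equation*}
[y^\pm_i,x^\pm_j]-[x^\pm_i,y^\pm_j]=\mp\tfrac12\{x^\pm_i,x^\pm_j\}+\eta[x^\pm_i,x^\pm_j].
\end{equation*}
This is \eqref{Y5}, both sides of which are symmetric in $i$ and $j$. The proof of Theorem~\ref{hom} is complete.

\end{document}
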